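\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathrm{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\choi}[1]{|#1\rangle\!\rangle}

\begin{document}

\title{Learning a sparse Hamiltonian from long evolutions\\ by Poisson sampling of the time lag}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of learning an $n$-qubit Hamiltonian $H$ with $m$ unknown Pauli terms when every use of the evolution $e^{-iHt}$ must last at least a prescribed time $T$. Shin, Lee and Oh achieved this with a total evolution time that is exponential in $m$ for general $T$, and quasi-polynomial for $T$ of order one. They asked whether a polynomial amount suffices for every constant $T$. We show that it does, even when $T$ grows polynomially. A polynomial-time algorithm estimates all coefficients to accuracy $\varepsilon$ in total evolution time $O(m^7\min\{T^2/\varepsilon,\,T/\varepsilon^2\})$, without any locality assumption. If the terms belong to a known list of polynomial size, as for local Hamiltonians, then the cost is a polynomial multiple of $T/\varepsilon$, and this dependence on $T$ and $\varepsilon$ is optimal. The method compares two long evolutions whose durations differ by an exponentially distributed lag. Their common part cancels, and the lag provides an exact moment equation for $H$.
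\end{abstract}

\section{Introduction}\label{sec:intro}

Calibrating a quantum device requires estimates of the coefficients of its Hamiltonian $H$. These have to be inferred from experiments that use the evolution $e^{-iHt}$, and the usual measure of cost is the total evolution time. Algorithms with the optimal cost of order $1/\varepsilon$ for accuracy $\varepsilon$, the {\it Heisenberg limit}, typically interrupt the evolution after short intervals. Hardware cannot be switched arbitrarily fast, so one would like to use only evolutions of some minimal duration $T$. The difficulty is that $e^{-iHT}$ is a complicated function of $H$. It may have exponentially many Pauli terms, and it need not even determine $H$.

Shin, Lee and Oh \cite{SLO}, following a question of Bakshi, Liu, Moitra and Tang \cite{BLMT}, studied this problem for Hamiltonians with $m$ unknown Pauli terms and $\|H\|\le1$. For arbitrary $T$ they obtained the total evolution time
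\begin{equation}\label{eq:SLO}
\widetilde O\big(4^m\min\{T^3/\varepsilon,\ T/\varepsilon^2\}\big).
\end{equation}
They also obtained a bound polynomial in $m$ when $T$ decreases as a power of $m$, and a bound $m^{O(\log m)}/\varepsilon$ for $T$ of order one. The main question left open in \cite{SLO} is whether polynomially many terms can be learned in polynomial total evolution time when $T$ is an arbitrary constant. We answer this question affirmatively.

\vspace{2mm}

\noindent{\it Approach.}
Our starting point is an idea from the statistics of queues. Ravner, Boxma and Mandjes \cite{RBM} estimate the input of a L\'evy-driven queue by observing it at Poisson times. The transition law over a fixed time is intractable, but over an exponential time it satisfies an explicit equation. Once a single auxiliary constant has been estimated, the empirical version of this equation can be solved for the quantity of interest.

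We follow the same scheme. If $S$ is exponential and $\hat H$ is a current estimate, then the mean of $e^{i\hat HS}e^{-iHS}$ satisfies an exact linear equation for the error $H-\hat H$. An evolution of duration $S$ is not allowed, so we realize $S$ as the {\it lag} between evolutions of durations $T+S$ and $T$. A circuit with four such evolutions removes $T$ exactly, provided that its input state commutes with $H$. The maximally mixed state has this property, and it serves to locate the terms of $H$. To reach the Heisenberg limit we prepare a second such state, which is slightly polarized along $H$. The circuit then turns a chosen coefficient of $H-\hat H$ into a phase that adds up over repetitions. The polarization is our auxiliary constant.

\vspace{2mm}

\noindent{\it Main contributions.}
\begin{itemize}
\item We replace the factor $4^m$ in \eqref{eq:SLO} by a polynomial, and $T^3$ by $T^2$ (Theorem~\ref{thm:main}). The terms are unknown and may act on any number of qubits. The computational cost is polynomial in all parameters.
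\item Given a list of candidate terms, we reach the Heisenberg limit with a number of queries that does not depend on $T$. Together with a simple lower bound, this identifies $T/\varepsilon$ as the optimal order of the total evolution time (Theorem~\ref{thm:list}). The result covers local Hamiltonians with an unknown interaction graph.
\item Both results hold in the worst case, and use neither inverse nor controlled evolutions.
\end{itemize}

\noindent{\it Background and related literature.}
Heisenberg-limited learning was achieved for local Hamiltonians with known terms in \cite{HTFS}, for local Hamiltonians with unknown terms in \cite{BLMT}, and for general sparse Hamiltonians in \cite{Hu}. These algorithms need evolutions that are short in terms of the accuracy or of the size of $H$, as does the control-free algorithm of \cite{ZG}. For local Hamiltonians, \cite{ST} attains the Heisenberg limit with a near-maximal step size, in a model in which too large a step destroys identifiability. A single long evolution is shown in \cite{CCH} to determine $H$ up to scale for certain random local ensembles. The closest work is \cite{SLO}, whose access model we adopt.

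Several of our tools are known. Moment conditions for Markov processes sampled at random times appear in \cite{DG}. Halving the error in successive rounds follows \cite{DOS,BLMT}, and isolating a term by random Pauli conjugation follows \cite{HTFS}. Controlled swaps were used in \cite{JB,NSM} to obtain spectral information from an uncontrolled evolution. Reading traces and correlation functions from a single qubit is the subject of \cite{KL,Dorner}. To locate terms we use Bell sampling \cite{MO,Hu}, the swap test \cite{BCWW}, and the prefix search of \cite{GL,KM}, which was adapted to Pauli expansions in \cite{MO,BLMT}.

\vspace{2mm}

\noindent{\it Paper organization.}
Section~\ref{sec:model} contains the model, the results, the moment equation and the basic circuit. Section~\ref{sec:est} constructs the estimator of a given coefficient, and Section~\ref{sec:find} shows how to find the coefficients that need to be estimated. The theorems are proven in Section~\ref{sec:total}, and Section~\ref{sec:disc} concludes. All lemmas are proven in the appendices.

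\section{Model and preliminaries}\label{sec:model}

Let $d=2^n$, let $\tau=\tr/d$ be the normalized trace, and call the elements of $\{I,X,Y,Z\}^{\otimes n}$ {\it strings}. Every operator $B$ has the expansion $B=\sum_P B_PP$ with $B_P:=\tau(PB)$, and $\supp B$ is the set of strings with $B_P\ne0$. The unknown Hamiltonian is Hermitian and satisfies
\begin{equation}\label{eq:class}
H_I=0,\qquad |\supp H|\le m,\qquad \max_P|H_P|\le1,
\end{equation}
where $m\ge1$ is known. The last condition is weaker than the condition $\|H\|\le1$ of \cite{SLO}.

A {\it query} applies $U_t:=e^{-iHt}$ to a register of $n$ qubits, for a duration $t\ge T$ chosen by the learner. Between queries the learner may apply known gates and measurements, also on ancillary qubits. One copy of the physical system suffices, since registers can be swapped into it in turn. The {\it total evolution time} is the sum of the durations. An algorithm {\it learns $H$ to accuracy $\varepsilon$} if, with probability at least $3/4$, it returns $\hat H$ with $\max_P|\hat H_P-H_P|<\varepsilon$. As usual, the failure probability can be reduced to $\beta$ by taking coefficientwise medians of $O(\log(1/\beta))$ runs. Throughout, $T\ge1$ and $0<\varepsilon\le1$, and the constants in $O(\cdot)$ are absolute.

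\begin{theorem}\label{thm:main}
There is an algorithm that learns every $H$ satisfying \eqref{eq:class} to accuracy $\varepsilon$, using queries of duration at least $T$ and total evolution time
\[
O\big(m^7\min\{T^2/\varepsilon,\ T/\varepsilon^2\}\big).
\]
It uses $4n+O(1)$ qubits and $\mathrm{poly}(n,m,T,1/\varepsilon)$ gates and classical operations.
\end{theorem}

\begin{theorem}\label{thm:list}
Suppose that a list of $M$ strings containing $\supp H$ is known.
\begin{enumerate}
\item[{\rm(a)}] There is an algorithm that learns $H$ to accuracy $\varepsilon$, using queries of duration at least $T$ and total evolution time $O(m^5M\log(2M)\,T/\varepsilon)$. It uses $\mathrm{poly}(n,m,M,1/\varepsilon)$ queries and gates, whatever the value of $T$.
\item[{\rm(b)}] Every algorithm for this task has worst-case total evolution time at least $T/(4\varepsilon)$, already for $n=1$, $m=2$ and the list $\{X,Z\}$.
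\end{enumerate}
\end{theorem}

If each term acts on at most $k$ qubits, then part (a) applies with $M\le(4n)^k$.

\vspace{2mm}

\noindent{\it Notation.}
We write $\|B\|$ for the operator norm and put $\|B\|_2^2:=\tau(B^\dagger B)=\sum_P|B_P|^2$. Modulo phases, the strings form a vector space over $\mathbb F_2$ under multiplication. The sign $\chi_P(Q)$, defined by $QPQ=\chi_P(Q)P$, is a nondegenerate pairing on this space. In particular, for a uniformly random string $Q$,
\begin{equation}\label{eq:twirl}
\E[\chi_R(Q)\,QBQ]=B_RR .
\end{equation}
Applying a unitary $U$ to one half of $n$ Bell pairs gives the state $\choi U=\sum_PU_P\choi P$. Measuring it in the Bell basis $\{\choi P\}$ gives a {\it Bell sample} of $U$, which equals $P$ with probability $|U_P|^2$.

\subsection{The moment equation}

We call a Hermitian $\hat H$ an {\it $\eta$-approximation} if $\supp\hat H\subseteq\supp H$ and $\max_P|H_P-\hat H_P|\le\eta$. Our algorithms work in rounds, each of which turns an $\eta$-approximation into an $\eta/2$-approximation. Until Section~\ref{sec:total} we fix $\eta\in(0,1]$ and a known $\eta$-approximation $\hat H$. Put $\Delta:=H-\hat H$, and call $P$ {\it heavy} if $|\Delta_P|\ge\eta/2$. There are at most $m$ heavy strings. The parameters of the round are
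\[
\Lambda:=\max\{2\eta,\ \max_P|\hat H_P|\},\qquad \gamma:=10^{-3}m^{-3/2},\qquad \xi:=\frac\Lambda\gamma,\qquad u:=\frac\eta\xi,\qquad \bar T:=T+\frac1\xi .
\]
Here $\xi$ is the sampling rate, $u$ is the size of the signal in one lag, and $\bar T$ bounds the mean duration of a query. We have
\begin{equation}\label{eq:norms}
\|\Delta\|_2\le\sqrt m\,\eta,\quad \|\Delta\|\le m\eta,\quad \|\hat H\|_2\le\sqrt m\,\Lambda,\quad \|H\|_2\le2\sqrt m\,\Lambda,\quad \|H\|\le2m\Lambda .
\end{equation}
Since $2\eta\le\Lambda\le2$, we also have
\begin{equation}\label{eq:sizes}
u\le\frac\gamma2,\qquad \frac1u=O\Big(\frac{m^{3/2}}\eta\Big),\qquad \frac{\bar T}u=\frac{\xi T+1}\eta=O\Big(\frac{m^{3/2}T}\eta\Big).
\end{equation}

A {\it lag} is an exponential random variable $S$ with rate $\xi$, drawn independently of everything else. Define
\[
\hat U_s:=e^{-i\hat Hs},\qquad W(s):=\hat U_s^\dagger U_s,\qquad W:=W(S),\qquad D:=\E W-I,\qquad p_P:=\E|W_P|^2 .
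\]
Because $W$ is unitary, the numbers $p_P$ sum to one.

\begin{lemma}\label{lem:moment}
The mean $D$ satisfies
\begin{equation}\label{eq:moment}
\Delta=i\xi D+\hat HD-DH .
\end{equation}
Moreover:
\begin{enumerate}
\item[{\rm(a)}] $\|D\|\le mu$, $\|D\|_2\le\sqrt m\,u$ and $1-p_I\le\E\|W-I\|_2^2\le2mu^2$;
\item[{\rm(b)}] $|iD_P-\Delta_P/\xi|\le u/100$ for every $P$;
\item[{\rm(c)}] if $P$ is heavy, then $|D_P|\ge0.49\,u$ and $p_P\ge u^2/5$.
\end{enumerate}
\end{lemma}

\subsection{Observing the lag through long evolutions}

Take a control qubit and two registers of $n$ qubits. Swap the registers if the control is $1$, query them for the durations $T+s$ and $T$ respectively, and repeat the controlled swap. With two queries this implements
\[
\Gamma_s:=|0\rangle\langle0|\otimes U_{T+s}\otimes U_T+|1\rangle\langle1|\otimes U_T\otimes U_{T+s}.
\]
Let $\Gamma'_s$ be the same operation with the control values exchanged. For a known unitary $A$, the {\it comparison step} is as follows.
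\begin{enumerate}
\item Draw a lag $S$ and apply $\Gamma_S$.
\item On the first register, apply $\hat U_SA\hat U_S^\dagger$ if the control is $0$, and $A$ if it is $1$.
\item Apply $\Gamma'_S$, with the same $S$, and discard both registers.
\end{enumerate}
In the {\it reversed} step the control values are exchanged throughout. The registers are always fresh, that is, independent of each other and of the control.

\begin{lemma}\label{lem:compare}
Suppose that the first register starts in a state $\rho$ that commutes with $H$. Given $S$, the comparison step preserves the diagonal of the density matrix of the control, and multiplies its $(0,1)$ entry by
\begin{equation}\label{eq:mult}
\tr\big(\rho\,A^\dagger W^\dagger AW\big).
\end{equation}
The reversed step multiplies this entry by the complex conjugate.
\end{lemma}

The multiplier \eqref{eq:mult} does not involve $T$, although all four queries last at least $T$.

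\section{Estimating a given coefficient}\label{sec:est}

In this section we estimate $H_P$ for a given string $P\ne I$. We first construct the state that is fed into the comparison step, and then the estimator.

\subsection{The intermediate step}

Let $\ket+:=(\ket0+\ket1)/\sqrt2$. Draw a lag $S$, and apply $\Gamma_S$ to a control in the state $\ket+$ and two maximally mixed registers. Measure $Y$ on the control, with outcome $\sigma=\pm1$, and keep only $\sigma$ and the first register. We call this a {\it preparation}. With $\lambda_1,\ldots,\lambda_d$ the eigenvalues of $H$, put
\[
G:=\frac1d\sum_{j=1}^dg(H-\lambda_jI),\qquad g(x):=\E\sin(xS)=\frac{\xi x}{\xi^2+x^2}.
\]
Being a function of $H$, the operator $G$ commutes with $H$.

\begin{lemma}\label{lem:polar}
The sign $\sigma$ is uniform, and given $\sigma$ the register is in the state $(I+\sigma G)/d$. Furthermore, $\|G\|_2\le3\sqrt m\,\gamma$, and $|\xi G_R-H_R|\le\Lambda/1000$ for every string $R$.
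\end{lemma}

Measure a string $R\ne I$ on the prepared register and multiply the outcome by $\sigma$. The result is a sign with mean $G_R$. By Hoeffding's inequality, the average $\hat G_R$ over $O(\gamma^{-2}\log(2/\beta))$ preparations satisfies
\begin{equation}\label{eq:Ghat}
|\hat G_R-G_R|\le0.002\,\gamma
\end{equation}
with probability at least $1-\beta/2$. Thus $\xi\hat G_R$ estimates $H_R$ with error at most $0.003\,\Lambda$. This is enough when $\Lambda=2\eta$, but not when $\eta$ is much smaller than $\Lambda$.

\subsection{The moment estimator}

Suppose that $\Lambda>2\eta$, and fix a {\it reference} string $R$ with $|\hat H_R|=\Lambda$. Then $\Lambda/2\le|H_R|\le3\Lambda/2$, so Lemma~\ref{lem:polar} gives
\begin{equation}\label{eq:GR}
0.4\,\gamma\le|G_R|\le2\gamma .
\end{equation}
Choose a Clifford unitary $C$ with $CRC^\dagger=P$. It can be built from $O(n)$ gates, because single-qubit gates and controlled-NOT gates map any string other than $I$ to $Z$ on the first qubit.

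A {\it phase step} acts on a control qubit as follows. Carry out a preparation, with its own control and its own lag, and draw a uniformly random string $Q$. Using the prepared register as the first register, perform the comparison step with $A=CQ$ if $\sigma\chi_R(Q)=1$, and the reversed step otherwise. This takes six queries.

\begin{lemma}\label{lem:phase}
On average, a phase step multiplies the $(0,1)$ entry of the control by
\begin{equation}\label{eq:z}
z=p_I+i\,\E\im\big(\overline{W_P}\,\tau(GRW)\big).
\end{equation}
We have $|z|\le1$, $0\le1-\re z\le2mu^2$ and $|\im z-G_R\Delta_P/\xi|\le0.02\,|G_R|\,u$.
\end{lemma}

The phase of $z$ is therefore of first order in $u$, whereas the loss of coherence is of second order. To exploit this, start the control in $\ket+$, apply $r:=\lceil1/u\rceil$ independent phase steps, and measure $-Y$. The $(0,1)$ entry has become $z^r/2$, so the outcome is a sign with mean $\im z^r$. Let $\bar y$ be the average outcome over independent repetitions. Equating $\bar y$ with $rG_R\Delta_P/\xi$, and substituting the intermediate estimate of $G_R$, leads to
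\begin{equation}\label{eq:estimator}
\tilde H_P:=\hat H_P+\frac{\xi\,\bar y}{r\,\hat G_R}.
\end{equation}
In the remaining case $\Lambda=2\eta$ we put $\tilde H_P:=\xi\hat G_P$.

\begin{proposition}\label{prop:est}
Let $\beta\in(0,1)$. With $O(m^3u^{-1}\log(2/\beta))$ queries one has $|\tilde H_P-H_P|\le\eta/8$ with probability at least $1-\beta$.
\end{proposition}

\begin{proof}
If $\Lambda=2\eta$, then \eqref{eq:Ghat} with $R=P$ bounds the error by $0.006\,\eta$. Let $\Lambda>2\eta$. By Lemma~\ref{lem:phase} and \eqref{eq:GR} we have $|\im z|\le1.02\,|G_R|u\le3\gamma u$. Since $r-1\le1/u$, it follows that
\[
(r-1)|z-1|\le2mu+3\gamma\le0.004 .
\]
As $|z|\le1$, every term of the sum in
\[
\im z^r=(\im z)\sum_{k=0}^{r-1}z^k\,\bar z^{\,r-1-k}
\]
lies within $0.004$ of one. Hence $|r^{-1}\im z^r-\im z|\le0.005\,|G_R|u$.

By Hoeffding's inequality, $O(\gamma^{-2}\log(2/\beta))$ repetitions give $|\bar y-\im z^r|\le0.002\,\gamma\le0.005\,|G_R|$ with probability at least $1-\beta/2$. Adding these two errors to that of Lemma~\ref{lem:phase}, and using $1/r\le u$, we obtain
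\[
\Big|\frac{\bar y}r-\frac{G_R\Delta_P}\xi\Big|\le0.03\,|G_R|u,\qquad\text{that is,}\qquad \Big|\frac{\xi\bar y}{rG_R}-\Delta_P\Big|\le0.03\,\eta .
\]
On the event \eqref{eq:Ghat} we have $|G_R/\hat G_R-1|\le0.01$. Replacing $G_R$ by $\hat G_R$ thus adds an error of at most $0.0103\,\eta$, and the total is below $\eta/8$. Each repetition takes $6r=O(1/u)$ queries, and $\gamma^{-2}=O(m^3)$.
\end{proof}

\section{Finding the heavy strings}\label{sec:find}

If no list of candidates is given, then we cannot afford to estimate all $4^n$ coefficients. This section provides two ways of producing a short list that contains every heavy string. The first always applies. The second applies once $\eta$ is small compared with $1/\bar T$, and then attains the Heisenberg limit.

\subsection{Arbitrary accuracy}

Let $\mathcal S$ be the $\mathbb F_2$-span of $\supp H$, which has dimension at most $m$. Every $U_t$ is a linear combination of strings in $\mathcal S$, so its Bell samples lie in $\mathcal S$. A {\it trial} draws a lag $S$ and takes one Bell sample of $U_T$ and one of $U_{T+S}$.

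\begin{lemma}\label{lem:span}
Let $\mathcal V$ be a subspace that contains $\supp\hat H$ but misses some heavy string. Then a trial produces a string outside $\mathcal V$ with probability at least $u^2/20$.
\end{lemma}

\begin{proposition}\label{prop:coarse}
Let $\beta\in(0,1)$. With $O(m^2u^{-2}\log(2m/\beta))$ queries one obtains, with probability at least $1-\beta$, a list of at most $40m$ strings that contains all heavy strings.
\end{proposition}

\begin{proof}
We first find a subspace that contains the heavy strings, and then search inside it.

Start with $\mathcal V$ equal to the span of $\supp\hat H$. Run $m$ blocks of $\lceil20u^{-2}\log(2m/\beta)\rceil$ trials, adjoining all samples to $\mathcal V$. By Lemma~\ref{lem:span}, a block that starts with a heavy string missing enlarges $\mathcal V$, except with probability $\beta/(2m)$. Since $\mathcal V\subseteq\mathcal S$, after $m$ enlargements we would have $\mathcal V=\mathcal S$. So with probability at least $1-\beta/2$ the final $\mathcal V$ contains all heavy strings.

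Let $k:=\dim\mathcal V\le m$. By nondegeneracy of the pairing, Gaussian elimination yields strings $Q_1,\ldots,Q_k$ such that the linear map $\pi$ given by $\chi_P(Q_j)=(-1)^{\pi_j(P)}$ restricts to a bijection from $\mathcal V$ to $\mathbb F_2^k$. For $\ell\le k$ and a word $a\in\mathbb F_2^\ell$, let $w(a)$ be the sum of $p_P$ over all strings $P$ for which $\pi(P)$ begins with $a$. By Lemma~\ref{lem:moment},
\begin{equation}\label{eq:weights}
\sum_{a\in\mathbb F_2^\ell\setminus\{0\}}w(a)\le2mu^2,\qquad w(a)\ge u^2/5\quad\text{if $a$ is a prefix of $\pi(P)$ for a heavy $P$.}
\end{equation}

These weights can be estimated as follows. Draw $b\in\mathbb F_2^\ell$ uniformly, and let $Q$ be the string $Q_1^{b_1}\cdots Q_\ell^{b_\ell}$ with its phase dropped. Perform one comparison step with $A=Q$, $\rho=I/d$ and the control in $\ket+$. Measure $X$ on the control, and let $\zeta$ be the indicator of the outcome $-1$. By Lemma~\ref{lem:compare} the mean multiplier is $\E\,\tau(QW^\dagger QW)=\sum_Pp_P\chi_P(Q)$, so that
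\[
\E[\zeta\mid b]=\frac12\Big(1-\sum_Pp_P\chi_P(Q)\Big)\le1-p_I\le2mu^2 .
\]
For $a\ne0$ the variable $-2\zeta(-1)^{a\cdot b}$ therefore has mean $w(a)$. It is bounded by $2$ and has second moment at most $8mu^2$. By Bernstein's inequality, $O(mu^{-2}\log(2/\beta'))$ samples estimate $w(a)$ to within $u^2/20$, except with probability $\beta'$.

Start from the empty word. For $\ell=1,\ldots,k$, use a fresh sample to estimate the weights of all nonzero one-bit extensions of the words retained at length $\ell-1$. Retain the zero word, and every word whose estimate is at least $u^2/10$. As long as all estimates are accurate, \eqref{eq:weights} shows that the prefixes belonging to heavy strings are retained. It also shows that at most $40m$ nonzero words are retained at each length, because each has weight at least $u^2/20$. Hence at most $2m(40m+1)$ estimates are needed, and we take $\beta':=\beta/(4m(40m+1))$. The list consists of the elements of $\mathcal V$ that correspond to the retained nonzero words of length $k$.
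\end{proof}

\subsection{Fine accuracy}

Now assume that
\begin{equation}\label{eq:q}
q:=\Big\lfloor\frac1{100\,m^{3/2}\eta\,\bar T}\Big\rfloor\ge1 .
\end{equation}
The {\it echo} $F:=U_T\hat U_T^\dagger$ costs one query, and so does $W(s)F=\hat U_s^\dagger U_{T+s}\hat U_T^\dagger$. With independent lags $S_1,\ldots,S_q$, put
\[
V:=W(S_1)F\cdots W(S_q)F,\qquad V':=F^q .
\]
Both products accumulate the error of the echo, but in their difference only the effect of the lags remains to leading order. A {\it run} prepares $\choi V\otimes\choi{V'}$ and performs the swap test, that is, it measures the operator that exchanges the two factors. If the outcome is $-1$, then it measures both factors in the Bell basis and records the two strings.

\begin{lemma}\label{lem:swap}
A run has the outcome $-1$ with probability at most $2m(qu)^2$. It records any given heavy string with probability at least $(qu)^2/10$.
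\end{lemma}

\begin{proposition}\label{prop:fine}
Let $\beta\in(0,1)$ and assume \eqref{eq:q}. With $O(q^{-1}u^{-2}\log(2m/\beta))$ queries one obtains, with probability at least $1-\beta$, a list of $O(m\log(2m/\beta))$ strings that contains all heavy strings.
\end{proposition}

\begin{proof}
Since $\bar T\ge1/\xi$, we have $qu\le1/100$. Perform $\lceil10(qu)^{-2}\log(2m/\beta)\rceil$ runs, of $2q$ queries each, and list all recorded strings. By Lemma~\ref{lem:swap}, each heavy string is missed with probability at most $\beta/(2m)$. The number of outcomes $-1$ is binomial with mean at most $21m\log(2m/\beta)$. By the Chernoff bound, it exceeds six times this value with probability at most $\beta/2$.
\end{proof}

\section{The total evolution time}\label{sec:total}

\subsection{Upper bounds}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:list}(a)]
{\it One round.} Let $\hat H$ be an $\eta$-approximation and let $\beta\in(0,1)$. For Theorem~\ref{thm:list}(a), let $\mathcal L$ be the given list. For Theorem~\ref{thm:main}, let $\mathcal L$ be the union of $\supp\hat H$ with the list of Proposition~\ref{prop:fine} if \eqref{eq:q} holds, and with that of Proposition~\ref{prop:coarse} otherwise. Remove $I$ from $\mathcal L$, and apply Proposition~\ref{prop:est} to each $P\in\mathcal L$ with failure probability $\beta/|\mathcal L|$. The new estimate has the coefficient $\tilde H_P$ if $P\in\mathcal L$ and $|\tilde H_P|>\eta/4$, and zero otherwise.

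With probability at least $1-2\beta$, the list contains all heavy strings and all estimates have error at most $\eta/8$. In that case every string that is kept has $H_P\ne0$, and every string of $\mathcal L$ that is dropped has $|H_P|\le3\eta/8$. A string outside $\mathcal L$ has $|H_P|=|\Delta_P|<\eta/2$. Thus the new estimate is an $\eta/2$-approximation.

{\it All rounds.} Let $J$ be the least integer with $2^{-J}<\varepsilon$. Start from the $1$-approximation $\hat H=0$, and run rounds $j=0,\ldots,J-1$ with $\eta_j:=2^{-j}$ and $\beta_j:=2^{j-J}/40$. All rounds succeed with probability at least $19/20$, and then the output has accuracy $\varepsilon$. We abort if $\hat H$ has more than $m$ terms or a coefficient of modulus above $2$, or if a subspace or a list exceeds its stated size. This can only happen after a failure, and it makes the query counts valid in all cases.

{\it Cost.} Call $\bar T$ times the number of queries in a round its {\it cost}. By \eqref{eq:sizes}, one coefficient costs
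\begin{equation}\label{eq:cost}
O\big(m^{9/2}(T/\eta)\log(2|\mathcal L|/\beta)\big).
\end{equation}
Since $\eta_j\ge2^{J-1-j}\varepsilon$, the total cost in Theorem~\ref{thm:list}(a) is at most a constant times
\[
m^{9/2}M\,\frac T\varepsilon\sum_{j=0}^{J-1}2^{j-J}\big(\log(2M)+J-j\big)=O\big(m^{9/2}M\log(2M)\,T/\varepsilon\big).
\]

For Theorem~\ref{thm:main}, put $f(\eta):=\min\{T^2/\eta,\,T/\eta^2\}\ge T/\eta$ and $\kappa:=\min\{1,\,200\,m^{3/2}\eta\bar T\}$. If \eqref{eq:q} holds then $1/q\le\kappa$, and otherwise $\kappa=1$. In both cases, finding the list costs $O(m^2\kappa\bar Tu^{-2}\log(2m/\beta))$. By \eqref{eq:sizes},
\[
\frac{\kappa\bar T}{u^2}=\min\Big\{\frac{\bar T}{u^2},\ 200\,m^{3/2}\eta\Big(\frac{\bar T}u\Big)^2\Big\}=O\big(m^{9/2}f(\eta)\big).
\]
Adding \eqref{eq:cost} for $|\mathcal L|=O(m\log(2m/\beta))$ strings, we see that a round costs $O(m^{13/2}f(\eta)\log^2(2m/\beta))$. Since $f(\eta_j)\le2^{j+1-J}f(\varepsilon)$, the total cost is $O(m^{13/2}\log^2(2m)f(\varepsilon))=O(m^7f(\varepsilon))$.

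Each query lasts $T$, possibly plus a lag. The contribution of the parts $T$ never exceeds the bound on the total cost, and the mean contribution of the lags obeys the same bound. In Theorem~\ref{thm:list}(a) this mean is in fact $O(m^3M\log(2M)/\varepsilon)$, because $1/(u\xi)=1/\eta$. We abort before the contribution of the lags exceeds $20$ times the bound on its mean. By Markov's inequality this adds at most $1/20$ to the failure probability, and the stated bounds on the total evolution time then hold surely.

{\it Implementation.} The number of queries is polynomial, and in Theorem~\ref{thm:list}(a) it is bounded independently of $T$. Each query is accompanied by $O(n)$ elementary gates and $O(1)$ evolutions under the known Hamiltonian $\pm\hat H$, which has at most $m$ terms. The duration of each such evolution is a lag or, in Proposition~\ref{prop:fine} only, equal to $T$. The product formula \cite{Lloyd} implements it to error $\delta$ with a number of gates polynomial in $n$, $m$, the duration and $1/\delta$. We take $\delta$ and the precision of the lags inverse polynomially small, so that the output distribution changes by at most $1/20$ in total variation. The failure probability is then at most $3/20$. The classical work consists of averaging, the prefix search and linear algebra over $\mathbb F_2$. Maximally mixed registers are random basis states, and the widest circuit is the swap test on $4n+O(1)$ qubits.
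\end{proof}

\subsection{Lower bound}

\begin{proof}[Proof of Theorem \ref{thm:list}(b)]
We use the hybrid argument of \cite{BBBV}. Let $H_\pm:=\sqrt{1-\varepsilon^2}\,Z\pm\varepsilon X$. Since $H_\pm^2=I$, we have $e^{-iH_\pm t}=(\cos t)I-i(\sin t)H_\pm$. Consequently,
\[
\|e^{-iH_+t}-e^{-iH_-t}\|\le2\varepsilon\qquad\text{for every }t .
\]
An algorithm with total evolution time at most $t_{\rm tot}$ can be stopped after $N:=\lfloor t_{\rm tot}/T\rfloor$ queries. Replace $H_+$ by $H_-$ in one query at a time. However the durations are chosen, each replacement changes the output distribution by at most $2\varepsilon$ in total variation. An output of accuracy $\varepsilon$ reveals the sign of the coefficient of $X$, so the distributions under $H_+$ and $H_-$ must be at distance at least $1/2$. Hence $2\varepsilon N\ge1/2$, and $t_{\rm tot}\ge T/(4\varepsilon)$.
\end{proof}

\section{Discussion and concluding remarks}\label{sec:disc}

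A minimal query duration $T$ makes sparse Hamiltonian learning only polynomially more expensive. When the candidate terms are known, its price is exactly linear in $T$.

\vspace{2mm}

\noindent{\it Relation with previous work.}
Powers of an echo are also used in \cite{SLO}. There the logarithm of the echo is learned, so that the echo can be undone and short evolutions can be emulated. This logarithm is in general not sparse, which is the origin of the factor $4^m$. We never learn the long evolution. It cancels exactly in Lemma~\ref{lem:compare}, and to leading order in Lemma~\ref{lem:swap}.

From \cite{RBM} we take the exponential sampling time and the two-step form of the estimator. Equation \eqref{eq:moment} corresponds to their formula for the workload transform at an exponential time, and $G_R$ corresponds to their intermediate constant. The exponential law makes \eqref{eq:moment} exact, but we do not claim that it is the only law of the lag that would work.

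\vspace{2mm}

\noindent{\it Unknown dead time.}
The algorithm of Theorem~\ref{thm:list}(a) uses $T$ only as the common offset of all durations. It therefore also applies to a device that adds a fixed but unknown delay to every requested evolution.

\vspace{2mm}

\noindent{\it Future research.}
For unknown terms of unrestricted weight, a factor $T$ remains between the upper bound $T^2/\varepsilon$ and the lower bound $T/\varepsilon$. It arises only in the search for the heavy strings. We have not optimized the powers of $m$, and for interaction graphs of bounded degree our bounds do not have the logarithmic dependence on $n$ that is possible with short evolutions \cite{BLMT}. Finally, the circuits require noiseless ancillary registers and controlled swaps. It would be useful to know whether polynomial dependence on $T$ is possible without them.

\appendix

\section{Proofs for Section \ref{sec:model}}

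\begin{proof}[Proof of Lemma \ref{lem:moment}]
Differentiating gives
\[
W'(s)=i\hat HW(s)-iW(s)H=-i\,\hat U_s^\dagger\Delta U_s .
\]
Integration by parts against the density $\xi e^{-\xi s}$ gives $\E W'(S)=\xi(\E W-I)$. With the first expression for $W'$, this reads $\xi D=i\hat H(I+D)-i(I+D)H$, which is \eqref{eq:moment}.

The second expression shows that $\|W(s)-I\|\le s\|\Delta\|$ and $\|W(s)-I\|_2\le s\|\Delta\|_2$. Part (a) now follows from \eqref{eq:norms}, from $\E S=1/\xi$ and $\E S^2=2/\xi^2$, and from $\sum_{P\ne I}|W_P|^2\le\|W-I\|_2^2$. By \eqref{eq:moment} and the Cauchy--Schwarz inequality,
\[
|\Delta_P-i\xi D_P|\le(\|\hat H\|_2+\|H\|_2)\|D\|_2\le3m\Lambda u=3m\gamma\eta\le\eta/100,
\]
which is (b). If $P$ is heavy, then (b) gives $|D_P|\ge0.49\,u$. As $P\ne I$, we have $\E W_P=D_P$, and Jensen's inequality yields $p_P\ge|D_P|^2\ge u^2/5$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:compare}]
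The second register undergoes $U_{2T+S}$ for both values of the control, so it has no effect. For the control values $0$ and $1$ the first register undergoes, respectively,
\[
K_0=U_T\,\hat U_SA\hat U_S^\dagger\,U_{T+S}\qquad\text{and}\qquad K_1=U_{T+S}\,A\,U_T .
\]
Tracing it out preserves the diagonal of the control and multiplies the $(0,1)$ entry by $\tr(\rho K_1^\dagger K_0)$. Now
\[
K_1^\dagger K_0=U_T^\dagger A^\dagger\,U_S^\dagger\hat U_S\,A\,\hat U_S^\dagger U_S\,U_T=U_T^\dagger\,(A^\dagger W^\dagger AW)\,U_T ,
\]
and $U_T\rho U_T^\dagger=\rho$. This proves \eqref{eq:mult}. The reversed step exchanges $K_0$ and $K_1$.
\end{proof}

\section{Proofs for Section \ref{sec:est}}

\begin{proof}[Proof of Lemma \ref{lem:polar}]
The outcome $\sigma$ corresponds to the vector $(\ket0+i\sigma\ket1)/\sqrt2$. Given $S$, it acts on the two registers through $L_\sigma=\frac12(U_{T+S}\otimes U_T-i\sigma\,U_T\otimes U_{T+S})$. Their unnormalized state is thus
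\[
\frac{L_\sigma L_\sigma^\dagger}{d^2}=\frac{2I+i\sigma\,(U_S\otimes U_S^\dagger-U_S^\dagger\otimes U_S)}{4d^2}=\frac{I+\sigma\sin\big(S(H\otimes I-I\otimes H)\big)}{2d^2}.
\]
Averaging over $S$ and tracing out the second register gives $(I+\sigma G)/(2d)$. Since $g$ is odd we have $\tau(G)=0$, so each outcome has probability $1/2$.

Put $x_{jk}:=\lambda_k-\lambda_j$. As $\tau(H)=0$, the bounds \eqref{eq:norms} give
\[
\frac1{d^2}\sum_{j,k}x_{jk}^2=2\|H\|_2^2\le8m\Lambda^2,\qquad |x_{jk}|\le4m\Lambda,\qquad \frac1d\sum_jx_{jk}=\lambda_k .
\]
The eigenvalue of $G$ that belongs to $\lambda_k$ is $d^{-1}\sum_jg(x_{jk})$. From $|g(x)|\le|x|/\xi$ and Jensen's inequality we get $\|G\|_2^2\le8m\gamma^2$. Finally, $|\xi g(x)-x|\le|x|^3/\xi^2$, and hence
\[
|\xi G_R-H_R|\le\tau(|\xi G-H|)\le\frac1{d^2\xi^2}\sum_{j,k}|x_{jk}|^3\le32m^2\gamma^2\Lambda\le\frac\Lambda{1000}.\qedhere
\]
\end{proof}

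\begin{proof}[Proof of Lemma \ref{lem:phase}]
The sign $\sigma$, the string $Q$ and the lag $S$ of the comparison step are independent. Given these, Lemmas~\ref{lem:compare} and~\ref{lem:polar} show that the multiplier is $\re\mu+i\sigma\chi_R(Q)\im\mu$, where
\[
\mu:=\tau\big((I+\sigma G)\,QBQ\,W\big),\qquad B:=C^\dagger W^\dagger C .
\]
The number $\mu$ is the expectation of a unitary in a state, so $|\mu|\le1$ and $|z|\le1$. Note that $B_I=\overline{W_I}$ and $B_R=\tau(CRC^\dagger W^\dagger)=\overline{W_P}$. Average first over $\sigma$, and then over $Q$ by means of \eqref{eq:twirl}. This gives
\[
\E\mu=\E[B_I\,\tau(W)]=p_I,\qquad \E[\sigma\chi_R(Q)\mu]=\E\big[\overline{W_P}\,\tau(GRW)\big],
\]
which proves \eqref{eq:z}. The bound on $\re z$ is Lemma~\ref{lem:moment}(a).

For the imaginary part, write $\tau(GRW)=G_R+\tau(GR(W-I))$, where $G_R$ is real. The first term contributes $-G_R\im D_P=G_R\re(iD_P)$. By Lemma~\ref{lem:moment}(b), this is within $0.01\,|G_R|u$ of $G_R\Delta_P/\xi$. Since $|W_P|\le\|W-I\|_2$, the contribution of the second term is at most
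\[
\|G\|_2\,\E\|W-I\|_2^2\le6m^{3/2}\gamma u^2\le0.003\,\gamma u\le0.01\,|G_R|u ,
\]
where we used $u\le\gamma/2$ and \eqref{eq:GR}.
\end{proof}

\section{Proofs for Section \ref{sec:find}}

\begin{proof}[Proof of Lemma \ref{lem:span}]
Let $P\notin\mathcal V$ be heavy. By nondegeneracy there is a string $Q$ that commutes with all of $\mathcal V$ and anticommutes with $P$. For a unitary $U$ put $\nu(U):=\frac12\|QUQ-U\|_2$. Then
\[
\nu(U)^2=\sum_{R:\,\chi_R(Q)=-1}|U_R|^2
\]
is the probability that a Bell sample of $U$ anticommutes with $Q$, and any such sample lies outside $\mathcal V$. By unitary invariance of $\|\cdot\|_2$, we have $\nu(UU')\le\nu(U)+\nu(U')$ and $\nu(U^\dagger)=\nu(U)$. Also $\nu(\hat U_S)=0$, because $Q$ commutes with $\hat H$. From $W=\hat U_S^\dagger U_{T+S}U_T^\dagger$ we get
\[
|W_P|\le\nu(W)\le\nu(U_{T+S})+\nu(U_T).
\]
Lemma~\ref{lem:moment}(c) now gives $u^2/5\le2\,\E\nu(U_{T+S})^2+2\nu(U_T)^2$. So at least one of the two samples leaves $\mathcal V$ with probability at least $u^2/20$.
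\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:swap}]
Put $B:=V-V'$, and let $\Pi$ be the projection onto the antisymmetric subspace. Since $\Pi(\choi{V'}\otimes\choi{V'})=0$, the unnormalized state after the outcome $-1$ is $\Pi(\choi B\otimes\choi{V'})$, where $\choi B:=\sum_PB_P\choi P$. Its squared norm is at most $\|B\|_2^2$. Telescoping gives $\|B\|_2\le\sum_j\|W(S_j)-I\|_2$, so $\E\|B\|_2^2\le2m(qu)^2$ by Lemma~\ref{lem:moment}(a). This proves the first claim.

Let $P$ be heavy. The amplitudes of the Bell outcomes $(P,I)$ and $(I,P)$ in the above state are $\pm\alpha/2$, where
\[
\alpha:=B_PV'_I-V'_PB_I .
\]
Hence $P$ is recorded with probability at least $\E|\alpha|^2/2\ge|\E\alpha|^2/2$.

Put $\bar F:=\E[WF]=(I+D)F$. Differentiating $U_t\hat U_t^\dagger$ shows that $\|F-I\|\le T\|\Delta\|\le m\eta T$. Together with $\|D\|\le m\eta/\xi$, this shows that $F$ and $\bar F$ are contractions within distance $m\eta\bar T$ of $I$. By independence of the lags,
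\[
\E B=\bar F^{\,q}-F^q=\sum_{j=0}^{q-1}\bar F^{\,j}\,D\,F^{q-j}.
\]
Let $\theta:=qm\eta\bar T$, so that $\theta\le1/(100\sqrt m)$ by \eqref{eq:q}. In the norm $\|\cdot\|_2$, each term of the sum has size at most $\|D\|_2\le\sqrt m\,u$, and differs from $D$ by at most $\theta\|D\|_2\le u/100$. With Lemma~\ref{lem:moment}(c) we conclude that
\[
|\E B_P|\ge0.48\,qu,\qquad |\E B_I|\le\sqrt m\,qu .
\]
The unitary $V'$ is not random and satisfies $\|V'-I\|\le\theta$, so $|V'_I|\ge0.99$ and $|V'_P|\le\theta$. Therefore
\[
|\E\alpha|\ge(0.48\cdot0.99-0.01)\,qu\ge0.46\,qu ,
\]
and $|\E\alpha|^2/2\ge(qu)^2/10$.
\end{proof}

\end{document}
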